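\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\y}{\mathsf{b}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NIE}{\mathrm{NIE}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{Nonparametric limits on indirect effects that respect the sharp mediational null under intermediate confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mediation analysis asks whether an exposure changes a person's outcome by changing that person's mediators. When a mediator-outcome confounder is affected by the exposure, the natural indirect effect is not identified, and its identified substitutes can be nonzero although no individual experiences mediation. We determine whether this defect can be repaired, and at what cost. In the structural model with independent errors, we show that: 1) with a continuous intermediate confounder, the only identified measure that is analytic in the observed law and vanishes in the absence of individual-level mediation is zero; 2) for arbitrary multivariate mediators and confounders, the amount of individual-level mediation that the data force to exist is exactly the value of a nested transport problem; and 3) among measures that respect the null and equal the natural indirect effect when the intermediate variable does not affect the mediator, the best possible estimation rate is exactly $n^{-2s/(4s+d)}$. Here $s$ is H\"older smoothness, $d$ is the dimension of the covariates and confounders, the mediators are discrete and the outcome is binary. Root-$n$ estimation is therefore impossible at every finite smoothness. We construct a measure and an estimator that attain this rate, and show that the sharp bounds themselves have minimax rate $n^{-s/(2s+d)}$, up to logarithms.
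\end{abstract}

\section{Introduction}
The purpose of causal mediation analysis is to learn the mechanism by which an exposure acts. For example, \citet{rudolph2022} ask whether a housing voucher changes an adolescent's behavior by changing her school environment. The question is about individuals: the voucher must change a child's school, and that change must affect the same child. It is complicated by variables such as residential moves and neighborhood poverty, which respond to the voucher and influence both school and behavior. These are called \textit{intermediate confounders}.

Let $A$ denote the exposure, $W$ the baseline covariates, $Z$ the intermediate confounders, $M$ the mediators and $Y$ the outcome. The individual-level indirect effects are
\[
D_a=Y_{a,M_1}-Y_{a,M_0},\qquad a\in\{0,1\},
\]
and the natural indirect effect (NIE) is $\E(D_1)$ \citep{robins1992,pearl2001}. The NIE depends on the joint distribution of the counterfactuals $Z_0$ and $Z_1$, so it is not identified \citep{avin2005}.

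The usual substitute is the interventional indirect effect (IIE), which replaces $M_a$ by a random draw from its distribution given $W$ \citep{vanderweele2014}. The IIE is identified and has multiply robust, root-$n$ estimators \citep{diaz2021}, including for multivariate $Z$ and $M$ \citep{rudolph2022}. However, \citet{miles2023} showed that it fails the \textit{sharp null criterion}: it can be nonzero when $D_0=D_1=0$ for everyone. For this reason, \citet{rudolph2022} regard it as a second-best estimand.

There have been two responses. The first is to look for a better estimand. \citet{diaz2024} and \citet{vo2024} introduced recanting-twin effects, with null criteria formulated one path at a time. These can disagree in sign with their natural counterparts \citep{le2026,levis2026}, and \citet{le2026} call for improved versions. The second response is to bound the NIE. \citet{miles2017} obtained sharp bounds for discrete $Z$. \citet{levis2026} extended them to general $Z$ by optimal transport, and gave efficient estimators under margin conditions or after entropic smoothing.

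This work leaves the underlying question open. Counterexamples concern one estimand at a time, and do not tell us whether some other estimand could respect the sharp null while keeping the statistical advantages of the IIE. Bounds on the NIE concern an average, and do not tell us when the data prove that someone experiences mediation.

We answer both questions. First, we show that no analytic identification formula other than zero respects the sharp null when $Z$ is continuous (Theorem~\ref{th:nogo}). Second, we find the sharp lower bound on every convex summary of each individual-level indirect effect, which characterizes the testable content of the sharp null (Theorem~\ref{th:id}). Third, we find the exact statistical cost of respecting the null, optimizing over both the estimand and its estimator (Theorem~\ref{th:rate}). We also find the minimax exponent for the sharp bounds (Theorem~\ref{th:bounds}). Together these results show that an indirect effect measure can have any two, but not all three, of the following properties: it respects the sharp null, it equals the NIE when $Z$ is not a confounder, and it is uniformly root-$n$ estimable under sufficient finite smoothness.

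Section 2 sets out notation and the criteria. Section 3 gives the identification results, and Section 4 gives the estimators and their optimality. Section 5 works through a numerical example, and Section 6 discusses limitations. Proofs are in the appendix.

\section{Notation and background on indirect effect measures}
We observe $n$ independent copies of $O=(W,A,Z,M,Y)\sim\P$, with $A\in\{0,1\}$ and $Y\in[0,1]$. The vectors $W$, $Z$ and $M$ may have discrete or continuous components. Fix reference probability measures $\nu_W,\nu_Z,\nu_M,\nu_Y$, taken to be uniform for a variable with finitely many values. We assume that $M$ and $Y$ can each take at least two values.

Let $\q(z\mid a,w)$ and $\p(m\mid a,z,w)$ denote the conditional densities of $Z$ and $M$ with respect to $\nu_Z$ and $\nu_M$. Let $\y(a,z,m,w)$ and $\Q(u\mid a,z,m,w)$ denote the conditional mean and quantile function of $Y$. We assume positivity throughout: $0<\P(A=1\mid W)<1$ and $\p(m\mid a,z,w)>0$.

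A \textit{model} is a system of structural equations
\begin{equation}\label{eq:sem}
\begin{gathered}
W=f_W(U_W);\quad A=f_A(W,U_A);\quad Z=f_Z(W,A,U_Z);\\
M=f_M(W,A,Z,U_M);\quad Y=f_Y(W,A,Z,M,U_Y),
\end{gathered}
\end{equation}
with measurable functions and mutually independent errors. It is \textit{compatible} with $\P$ if it generates $\P$. The counterfactuals are $Z_a=f_Z(W,a,U_Z)$, $M_a=f_M(W,a,Z_a,U_M)$ and $Y_{a,m}=f_Y(W,a,Z_a,m,U_Y)$. In every compatible model, $Z_a$ has density $\q(\cdot\mid a,W)$ given $W$, and
\begin{equation}\label{eq:nie}
\NIE=\E\int \y(1,Z_1,m,W)\{\p(m\mid 1,Z_1,W)-\p(m\mid 0,Z_0,W)\}\dd\nu_M(m).
\end{equation}

\subsection{The sharp null criterion and calibration}
Following \citet{miles2023}, a model satisfies the \textit{sharp null} if $D_0=D_1=0$ almost surely. It satisfies the \textit{sharper null} if, almost surely, either $M_0=M_1$ or both $Y_{0,m}$ and $Y_{1,m}$ are constant in $m$. The sharper null implies the sharp null.

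An identified \textit{measure} is any real function $\Psi$ of $\P$. It satisfies the sharp null criterion if $\Psi(\P)=0$ whenever some compatible model satisfies the sharp null. Our impossibility results use only the weaker requirement (N) below, sometimes together with the calibration requirement (C):
\begin{enumerate}
\item[(N)] $\Psi(\P)=0$ whenever some compatible model satisfies the sharper null.
\item[(C)] $\Psi(\P)=\NIE$ whenever $M\indep Z\mid(A,W)$ under $\P$.
\end{enumerate}
In the situation of (C), $Z$ is not a confounder, and (\ref{eq:nie}) identifies the NIE. The IIE satisfies (C). Any measure that respects the sharp null in a larger class of causal models, such as those without cross-world independence, satisfies (N). The impossibility results therefore apply to such measures too.

\section{Identification of individual-level mediation}
\subsection{No identification formula respects the sharp null}
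Fix finite partitions of the ranges of $W,Z,M,Y$ into sets of positive reference measure. A \textit{step law} has a joint density that is positive and constant on each product cell, in each treatment arm. For given partitions, the step laws form an open finite-dimensional simplex. We call $\Psi$ \textit{analytic} if it is real analytic on every such simplex.

This covers any formula built from conditional densities by finitely many integrals, sums, products, ratios, exponentials and logarithms, with nonvanishing denominators and positive arguments of logarithms. The IIE and the recanting-twin effects are analytic, and so is any analytic combination of them.

\begin{theorem}[Impossibility of an analytic measure]\label{th:nogo}
Let $\Psi$ satisfy (N).
\begin{enumerate}[(i)]
\item If $\nu_Z$ has no atoms and $\Psi$ is analytic, then $\Psi(\P)=0$ for every step law $\P$.
\item Suppose that all variables take finitely many values and that $Z$ has $K$ levels. Let $\P_0$ be a positive law under which $Z$ is uniform given $(A,W)$, $M\indep(A,Z)\mid W$, and $Y\indep M\mid(A,Z,W)$. If $\Psi$ is $K$ times continuously differentiable near $\P_0$, then all its derivatives of order at most $K$ with respect to the conditional laws of $M$ and $Y$ vanish at $\P_0$. For binary $M$, order $K+1$ is attained by a measure that satisfies the sharp null criterion.
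\item In the same finite setting, if $K\ge2$ and $\Psi$ also satisfies (C), then $\Psi$ fails to be pathwise differentiable at some positive law.
\end{enumerate}
\end{theorem}

Part (i) does not assume calibration. It extends to any law that is a limit of step laws along which $\Psi$ is continuous. Part (ii) explains it. With no intermediate confounder ($K=1$), the familiar product of an exposure-mediator and a mediator-outcome coefficient has degree two. Each further level of $Z$ raises the least possible degree by one, and with a continuum of levels nothing remains. Part (iii) shows that even for binary $Z$, no calibrated measure respecting the null has an influence function at every law.

Restricting attention to the path $A\to Z\to M\to Y$ does not help. We show in Section~\ref{ap:nogo} that (i) also holds for measures that vanish whenever the individual-level natural effect along that path is zero.

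\subsection{Sharp bounds on individual-level mediation}
Theorem~\ref{th:nogo} does not mean that the data are silent about individuals. Let $\mathcal K(\P)$ be the set of laws of $(W,Z_0,Z_1,M_0,M_1)$ under which $W$ has its observed law and, for $a=0,1$,
\[
Z_a\mid W\sim\q(\cdot\mid a,W),\qquad M_a\mid(W,Z_0,Z_1)\sim\p(\cdot\mid a,Z_a,W).
\]
For convex Lipschitz functions $\phi=(\phi_0,\phi_1)$ on $[-1,1]$, define
\begin{align*}
\ell_\phi(w,z_0,z_1,m_0,m_1)&=\sum_{a=0}^1\int_0^1\phi_a\{\Q(u\mid a,z_a,m_1,w)-\Q(u\mid a,z_a,m_0,w)\}\dd u,\\
\Delta_\phi(\P)&=\inf_{\lambda\in\mathcal K(\P)}\int\ell_\phi\dd\lambda .
\end{align*}
This is a nested transport problem of the kind studied by \citet{pflug2012} and, for causal graphs, by \citet{cheridito2023}. It is a linear program when $W$, $Z$ and $M$ take finitely many values.

\begin{theorem}[Sharp lower bound on individual-level mediation]\label{th:id}
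For every $\P$,
\[
\inf\,\E\{\phi_0(D_0)+\phi_1(D_1)\}=\Delta_\phi(\P),
\]
where the infimum is over all compatible models. It is attained if $W$, $Z$ and $M$ take finitely many values.
\end{theorem}

The difficulty is sharpness. A law in $\mathcal K(\P)$ may couple $M_0$ and $M_1$ differently for every pair $(z_0,z_1)$, whereas a model must produce all these couplings from a single error $U_M$ that is independent of $U_Z$.

Write $\Delta$ for $\Delta_\phi$ with $\phi_0=\phi_1=|\cdot|$. Then $\Delta$ satisfies the sharp null criterion and detects every detectable violation. In the finite case, $\P$ is compatible with the sharp null if and only if $\Delta(\P)=0$. In general, $\Delta(\P)=0$ if and only if compatible models can make $\E|D_0|+\E|D_1|$ arbitrarily small.

Other choices of $\phi$ answer other questions. Take $\phi_0=0$. For binary $Y$, the choices $\phi_1(x)=|x|$ and $\phi_1(x)=\max(x,0)$ give sharp lower bounds on the proportions of the population with $D_1\neq0$ and with $D_1>0$. The linear choices $\phi_1(x)=\pm x$ recover the known bounds on the NIE \citep{miles2017,levis2026}. \citet{kwon2024} study the complementary null hypothesis, that the entire effect is mediated.

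\section{Proposed nonparametric estimators and their optimality}
In this section $Y$ is binary and $M$ takes values in a finite set $\mathcal M$, as does a vector of discrete mediators. We take $W\in[0,1]^{d_W}$ and $Z\in[0,1]^{d_Z}$, with $d_W\ge0$, $d_Z\ge1$ and $d=d_W+d_Z$.

Write the joint density as $f=\{f_{amy}(w,z)\}$, with respect to Lebesgue measure in $(w,z)$ and counting measure in $(a,m,y)$. Fix $s>0$, $L\ge1$ and $0<\kappa<1/(4|\mathcal M|)$. Let $\mathcal P_s$ contain the laws for which each $f_{amy}$ is at least $\kappa$ and has $s$-H\"older norm at most $L$. When $s>d/2$, nuisance parameters can be estimated faster than $n^{-1/4}$, and the IIE is root-$n$ estimable over $\mathcal P_s$. Below, $c$ and $C$ denote positive constants that depend only on the class (and on $\phi$, where it appears).

\subsection{A calibrated measure that respects the sharp null}
Let $\bar\y(m,w)=\E\{\y(1,Z,m,w)\mid A=1,W=w\}$, and let $\bar\p(m\mid w)$ be the density of $M$ given $A=0$ and $W=w$. Define
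\begin{align*}
\theta&=\E\{\E(Y\mid A=1,W)\}-\E\int\bar\y(m,W)\bar\p(m\mid W)\dd\nu_M(m),\\
\tilde\p(z,m,w)&=\p(m\mid0,z,w)-\bar\p(m\mid w),\\
\tilde\y(z,m,w)&=\y(1,z,m,w)-\bar\y(m,w)-\int\{\y(1,z,m',w)-\bar\y(m',w)\}\dd\nu_M(m'),
\end{align*}
and the identified quantities
\[
\sigma_Y^2=\E\int\tilde\y(Z_1,m,W)^2\dd\nu_M(m),\qquad
\sigma_M^2=\E\int\tilde\p(Z_0,m,W)^2\dd\nu_M(m).
\]
Here $\theta$ is the value of the NIE when $Z_0\indep Z_1\mid W$ \citep{tchetgen2014}. Expanding (\ref{eq:nie}), and using $\int\tilde\p\dd\nu_M=0$, gives
\[
\theta-\NIE=\E\int\tilde\y(Z_1,m,W)\,\tilde\p(Z_0,m,W)\dd\nu_M(m);
\]
see \citet{yu2024} for related covariance representations. By the Cauchy--Schwarz inequality, $|\theta-\NIE|\le\sigma_Y\sigma_M$ in every compatible model. We propose
\begin{equation}\label{eq:star}
\Psi^\star(\P)=\operatorname{sign}(\theta)\,(|\theta|-\sigma_Y\sigma_M)_+ .
\end{equation}
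This measure lies between zero and the NIE in every compatible model. It therefore satisfies the sharp null criterion and never has the wrong sign. It satisfies (C), because $\sigma_M=0$ in that case. It also equals the NIE when $Z$ and $M$ do not interact additively in $\y(1,\cdot)$, because then $\sigma_Y=0$.

\subsection{One-step estimator}\label{sec:est}
Let $\Pi_N$ be the $L^2$ projection onto piecewise polynomials of degree less than $s$ on the grid of $N^d$ equal cubes. A subsample gives the usual projection estimator, which is unbiased for $\Pi_Nf$. Split the sample into three parts of equal size, discarding at most two observations. From the first, compute a pilot $\tilde f$ with resolution $\lceil(n/\log n)^{1/(2s+d)}\rceil$, truncated to $[\kappa,L]$. From the other two, compute $\hat f^{(1)}$ and $\hat f^{(2)}$ with the finer resolution $N=\lceil n^{2/(4s+d)}\rceil$.

With $\p(w)$ the density of $W$, regard
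\[
G_\theta=\theta,\qquad G_Y=\{\p(w)\q(z\mid1,w)\}^{1/2}\,\tilde\y,\qquad G_M=\{\p(w)\q(z\mid0,w)\}^{1/2}\,\tilde\p
\]
as functions of $f$. The last two take values in $L^2(\mathrm dw\,\mathrm dz\,\mathrm d\nu_M)$ and have norms $\sigma_Y$ and $\sigma_M$. For each $G$, with derivative $G'$, form the one-step estimates
\[
T^{(i)}=G(\tilde f)+G'_{\tilde f}(\hat f^{(i)}-\tilde f),\qquad i=1,2.
\]
Estimate $\theta$ by $T^{(1)}_\theta$. Estimate each $\sigma^2$ by the corresponding inner product $\langle T^{(1)},T^{(2)}\rangle$, truncated to $[0,4|\mathcal M|]$. Substitution in (\ref{eq:star}) gives $\hat\Psi^\star$. The inner-product device comes from the estimation of quadratic functionals \citep{bickel1988,robins2008}.

\subsection{Minimax rates}
\begin{theorem}[The statistical cost of the sharp null]\label{th:rate}
Let $r_n=n^{-2s/(4s+d)}$. For all large $n$,
\[
c\,r_n\;\le\;\inf_{\Psi}\,\inf_{\hat\Psi}\,\sup_{\P\in\mathcal P_s}\E|\hat\Psi-\Psi(\P)|\;\le\;\sup_{\P\in\mathcal P_s}\E|\hat\Psi^\star-\Psi^\star(\P)|\;\le\;C\,r_n,
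\]
where the infima are over all measures satisfying (N) and (C) and all estimators. The lower bound holds even if the law of $(W,A,Z)$ and the outcome regression are known.
\end{theorem}

The theorem places no smoothness requirement on $\Psi$, and $\sqrt n\,r_n\to\infty$ for every finite $s$. Its proof gives two further conclusions.

First, there are laws with no intermediate confounding and an identified NIE of order $n^{-1/2}$ against which every level-$\alpha$ test of the sharp null over $\mathcal P_s$ has power at most $\alpha+o(1)$.

Second, multiple robustness is impossible. Suppose that all we know of the mediator density is that it lies within a small $\varepsilon$ of a given estimate, as in the structure-agnostic framework of \citet{balakrishnan2023}. Then the worst-case error can be of order $\varepsilon$ at every sample size, even with all other nuisance parameters known exactly.

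The measure $\Psi^\star$ is conservative. The next result shows that sharpness has a further cost.

\begin{theorem}[Minimax exponent for the sharp bounds]\label{th:bounds}
Let $\Gamma$ be $\Delta$ or either sharp bound on the NIE. For all large $n$,
\[
c\,\frac{n^{-s/(2s+d)}}{(\log n)^2}\;\le\;\inf_{\hat\Gamma}\,\sup_{\P\in\mathcal P_s}\E|\hat\Gamma-\Gamma(\P)|\;\le\;C\,n^{-s/(2s+d)}.
\]
The upper bound is attained by a plug-in estimator, and holds for every $\Delta_\phi$.
\end{theorem}

By Markov's inequality, rejecting when $\hat\Delta>Cn^{-s/(2s+d)}/\alpha$ gives a level-$\alpha$ test of the sharp null. This test is consistent against every law in $\mathcal P_s$ with $\Delta>0$. The lower bound shows that root-$n$ inference on the NIE bounds cannot follow from finite smoothness alone. Some further device, such as the margin conditions or smoothing of \citet{levis2026}, is necessary.

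\section{Illustrative Example}
Consider a randomized voucher with no covariates and binary $M$ and $Y$. Let $Z\in\{1,2\}$ be uniform in both arms. Among controls, let $\P(M=1\mid A=0,Z=z)$ be $0.2$ for $z=1$ and $0.6$ for $z=2$. Among the treated, let this probability be $t$ for both values of $z$. Let $\y(1,1,m)=0.3+0.4m$, and let $\y=0.5$ otherwise.

The IIE and $\theta$ both equal $0.2(t-0.4)$, and $\sigma_Y\sigma_M=0.04$. The NIE ranges from $0.2(t-0.6)$ to $0.2(t-0.2)$. Theorem~\ref{th:id} gives $\Delta=0.2\min(|t-0.2|,|t-0.6|)$, which here is also the sharp lower bound on the proportion with $D_1\ne0$.

\begin{table}[ht]
\centering
\caption{Exact values in the example.}\label{tab}
\begin{tabular}{ccccc}
\toprule
$t$ & IIE & Sharp bounds on the NIE & $\Psi^\star$ & $\Delta$\\
\midrule
0.4 & 0 & $[-0.04,\,0.04]$ & 0 & 0.04\\
0.6 & 0.04 & $[0,\,0.08]$ & 0 & 0\\
0.8 & 0.08 & $[0.04,\,0.12]$ & 0.04 & 0.04\\
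\bottomrule
\end{tabular}
\end{table}

In the first row of Table~\ref{tab}, neither the IIE nor the NIE bounds show any mediation, yet at least 4\% of the population must experience it. In the second row the IIE is positive, but possibly no one does. Only in the third row is the sign of the NIE determined.

\section{Discussion}
We have shown that the failure of interventional effects to respect the sharp null is shared by every nonzero analytic identification formula. Individual-level mediation can still be established from data, through $\Psi^\star$ or $\Delta$, at slower rates that we have determined. The results have several limitations.

First, the guarantees for $\Psi^\star$ and $\Delta$ rely on the independent errors in (\ref{eq:sem}), which include cross-world assumptions. Weakening these assumptions preserves the impossibility results but may invalidate the two measures.

Second, Theorems~\ref{th:nogo}(i) and \ref{th:id} allow continuous mediators, but our rates are for discrete mediators and binary outcomes. A factor $(\log n)^2$ also separates the two sides of Theorem~\ref{th:bounds}.

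Lastly, the estimators use knowledge of the smoothness class, and the test is conservative. We have not studied their finite-sample performance. Adaptive versions, and versions transported to a new population, remain to be developed.

\appendix
\renewcommand{\thesection}{A\arabic{section}}

\section{Proof of Theorem \ref{th:nogo}}\label{ap:nogo}
Call $(w,a,z)$ \textit{inert} if the law of $Y$ given $(a,z,m,w)$ does not depend on $m$.

\begin{lemma}\label{lem:null}
Suppose that $\q(\cdot\mid0,w)$ and $\q(\cdot\mid1,w)$ have a coupling, measurable in $w$, under which almost every pair $(z_0,z_1)$ either has $\p(\cdot\mid0,z_0,w)=\p(\cdot\mid1,z_1,w)$ or has both $(w,0,z_0)$ and $(w,1,z_1)$ inert. Then some compatible model satisfies the sharper null.
\end{lemma}
\begin{proof}
Let $U_Z$ generate $(Z_0,Z_1)$ from the coupling. Identify the range of $M$ with a Borel subset of $\mathbb R$. Generate $M$ and $Y$ by applying their conditional quantile functions to independent uniform variables $U_M$ and $U_Y$. For pairs of the first kind, $M_0=M_1$. For pairs of the second kind, $Y_{0,m}$ and $Y_{1,m}$ are constant in $m$.
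\end{proof}

Now consider finitely many \textit{cells} $c=(w,a,j)$, where each stratum $w$ has equally many cells in the two arms. A \textit{matching} pairs the cells of arm 0 one-to-one with those of arm 1, within each stratum. Attach a vector $x_c\in\mathbb R^p$ to each cell. For a set $S$ of cells, let $\mathcal N_S$ be the set of arrays $x$ for which some matching has $x_c=x_{c'}$ on every pair $\{c,c'\}$ that meets $S$.

\begin{lemma}\label{lem:poly}
Suppose that each stratum has at least $K$ cells per arm. If a polynomial $R$ of degree at most $K-|S|$ vanishes on $\mathcal N_S$, then $R=0$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S$ is empty, $\mathcal N_S$ is the whole space. Otherwise fix $c\in S$. Let $\mathcal J$ be the set of cells outside $S$ in the same stratum and the opposite arm, so that $|\mathcal J|\ge K-|S|+1$.

Take $c'\in\mathcal J$, and fix $x_c=x_{c'}$ at any common value. The resulting polynomial in the other cells vanishes on $\mathcal N_{S\setminus\{c\}}$ and has degree at most $(K-1)-(|S|-1)$. By induction it is zero. Thus $R=0$ whenever $x_{c'}=x_c$ for some $c'\in\mathcal J$.

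Replace each block of variables $x_{c'}$, $c'\in\mathcal J$, by $x_{c'}-x_c$. Since $R$ vanishes when any one of these blocks is zero, each of its monomials contains a variable from every block. A nonzero $R$ would therefore have degree at least $|\mathcal J|>K-|S|$.
\end{proof}

\noindent\textit{Part (ii).} Hold the law of $(W,A,Z)$ fixed, and let the cells be the values of $(w,a,z)$. Let $x_c$ be the deviation from $\P_0$ of the conditional probabilities of $M$ in cell $c$. Let $v_c$ collect the deviations of the conditional probabilities of $Y$ in that cell, over all $m$. Write $F(x,v)$ for the value of $\Psi$, and $T$ for its Taylor polynomial of degree $K$ at the origin.

Suppose that $x\in\mathcal N_S$ and $v_c=0$ for $c\notin S$. Cells outside $S$ are then inert. All cells have conditional probability $1/K$, so the matching defines a coupling to which Lemma~\ref{lem:null} applies. Hence $F(\epsilon x,\epsilon v)=0$ for all small $\epsilon$. Every homogeneous part of $T$ therefore vanishes at $(x,v)$.

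Write $T=\sum_\alpha v^\alpha R_\alpha(x)$. Fix $\alpha$, and let $S$ be the set of cells whose variables occur in $v^\alpha$. For $x\in\mathcal N_S$, the polynomial $T(x,\cdot)$ vanishes on all $v$ supported on $S$, so $R_\alpha(x)=0$. Also $\deg R_\alpha\le K-|\alpha|\le K-|S|$. Lemma~\ref{lem:poly} gives $R_\alpha=0$, and so $T=0$.

For binary $M$, fix a stratum $w$ and consider
\[
\{\y(1,1,1,w)-\y(1,1,0,w)\}\prod_{j=1}^K\{\P(M=1\mid A=1,Z=1,w)-\P(M=1\mid A=0,Z=j,w)\}.
\]
This is homogeneous of degree $K+1$ in $(x,v)$. In any compatible model, the event $\{W=w,Z_1=1,Z_0=j\}$ has positive probability for some $j$. The mean of $D_1$ on that event is the first factor times the $j$th factor of the product. Under the sharp null this mean is zero, and so is the measure.

\medskip\noindent\textit{Part (i).} Take a step law for which the conditional probabilities of the $Z$-cells given $(A,W)$ are rational. Hold its law of $(W,A,Z)$ fixed. Let $F$ be the value of $\Psi$ as a function of the conditional cell probabilities of $M$ and $Y$. Then $F$ is analytic on a convex open set. That set contains the base point at which these conditional laws are $\nu_M$ and $\nu_Y$.

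Let $K$ be any multiple of the common denominator. Since $\nu_Z$ has no atoms, for each arm and each $W$-cell we can refine the partition of $Z$ into $K$ sets of conditional probability $1/K$. Use these sets as the cells. Laws whose conditional distributions of $M$ and $Y$ are constant on the cells are step laws for a common refinement, so $\Psi$ is analytic in their parameters.

The proof of (ii) now shows that the Taylor polynomial of degree $K$ at the base point is zero. The arguments of $F$ form a linear subspace of these parameters, so the same holds for $F$. As $K$ is arbitrarily large, $F$ vanishes near the base point, and hence everywhere by analyticity. Continuity on each simplex removes the restriction to rational probabilities.

\medskip\noindent\textit{Part (iii).} Let $W$, $A$ and $Z$ be independent and uniform, and let $h\ne0$ satisfy $\int h\dd\nu_M=0$. Set $\p(m\mid a,z,w)=1+x_{az}h(m)$. Choose a positive outcome law that is inert except at $(a,z)=(1,1)$, where its mean is a constant plus $\eta h(m)$ for a small $\eta>0$.

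By Lemma~\ref{lem:null}, near $x=0$ the measure vanishes on both hyperplanes $\{x_{11}=x_{01}\}$ and $\{x_{11}=x_{02}\}$. These span the parameter space. A pathwise derivative at $x=0$, being linear, would have to be zero. But along $x_{az}=a\delta$, (C) gives $\Psi=\delta\eta K^{-1}\int h^2\dd\nu_M$, whose derivative is nonzero. \qed

\medskip\noindent\textit{The path $A\to Z\to M\to Y$.} Write $M(a,z)=f_M(W,a,z,U_M)$. Suppose that an analytic $\Psi$ vanishes whenever some compatible model has $Y_{0,M(1,Z_1)}=Y_{0,M(1,Z_0)}$ almost surely. We modify the proof of (i).

In each $W$-cell, set $Z_0=Z_1$ on the common mass $\min\{\q(\cdot\mid0,w),\q(\cdot\mid1,w)\}$. The two leftover measures have equal mass and disjoint supports. If they are nonzero, refine their supports into equally many sets of equal leftover mass, at least $K$ each, and use these as the cells of the two arms. Let $x_c$ perturb $\p(\cdot\mid1,z,w)$ on cell $c$, and let $v_c$ perturb the outcome law under $A=0$ on that cell.

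The quantile construction of Lemma~\ref{lem:null} gives the required equality when $x\in\mathcal N_S$ and $v$ is supported on $S$, whatever the remaining parameters are. Include those parameters among the factors of the monomials $v^\alpha$, attached to no cell. The same argument gives $\Psi=0$ on step laws.

\section{Proof of Theorem \ref{th:id}}\label{ap:id}
Let $\mu_a$ be the law of $(W,Z_a)$, which is determined by $\P$.

\medskip\noindent\textit{Validity.} In a compatible model, independence of the errors implies that the law $\lambda$ of $(W,Z_0,Z_1,M_0,M_1)$ belongs to $\mathcal K(\P)$. For all $a,a'$, the law of $(W,Z_a,M_{a'})$ is absolutely continuous with respect to $\mu_a\otimes\nu_M$. By positivity and the independence of $U_Y$, it follows that $Y_{a,M_{a'}}$ has quantile function $\Q(\cdot\mid a,Z_a,M_{a'},W)$ given $(W,Z_0,Z_1,M_0,M_1)$, almost surely.

Among couplings of two bounded real variables, the quantile coupling minimizes the mean of any convex function of their difference \citep{cambanis1976}. Thus $\E\{\phi_0(D_0)+\phi_1(D_1)\}\ge\int\ell_\phi\dd\lambda\ge\Delta_\phi(\P)$.

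\medskip\noindent\textit{Sharpness.} To \textit{convert} a draw $m$ from a density $p$ to a density $p'$, keep it with probability $\min\{1,p'(m)/p(m)\}$, and otherwise redraw from the density proportional to $(p'-p)_+$. Conversion uses fresh randomness, is measurable in any parameters, and changes the draw with probability $\frac12\|p-p'\|_1$.

\textit{Step 1: discretize $Z$.} Take successively finer finite partitions that generate the Borel sets of the range of $Z$. Let $[z]$ be the cell containing $z$ at stage $k$. Let $\p_k$ and $\Q_k$ be the averages of $\p$ and $\Q$ over $[z]$ under $\q(\cdot\mid a,w)$. Define $\ell_k$ as $\ell_\phi$ with $\Q_k$ in place of $\Q$, so that $|\ell_k|\le B:=\|\phi_0\|_\infty+\|\phi_1\|_\infty$. By martingale convergence,
\[
\tau_k:=\sum_a\int|\p-\p_k|\dd(\mu_a\otimes\nu_M)\to0,
\]
and $\epsilon_{k,a}(w,z,m):=\int_0^1|\Q-\Q_k|(u\mid a,z,m,w)\dd u$ tends to zero in $L^1(\mu_a\otimes\nu_M)$. Since $0\le\epsilon_{k,a}\le1$, for every $\lambda\in\mathcal K(\P)$ and $H>0$,
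\[
\E_\lambda\,\epsilon_{k,a}(W,Z_a,M_{a'})\le H\int\epsilon_{k,a}\dd(\mu_a\otimes\nu_M)+\int\{\p(m\mid a',z,w)-H\}_+\dd(\mu_{a'}\otimes\nu_M).
\]
Let $k\to\infty$ and then $H\to\infty$. Because $\phi$ is Lipschitz, $\eta_k:=\sup_{\lambda\in\mathcal K(\P)}\int|\ell_\phi-\ell_k|\dd\lambda\to0$.

\textit{Step 2: reduce to a finite graph.} Fix $\lambda\in\mathcal K(\P)$. Convert each $M_a$ to a draw $M_a'$ from $\p_k(\cdot\mid a,Z_a,W)$. Let $\pi_w(i,j)$ be the law of $([Z_0],[Z_1])$ given $W=w$. Let $\gamma_{wij}$ be the law of $(M_0',M_1')$ given $(W,[Z_0],[Z_1])=(w,i,j)$. Its marginals are $\p_k(\cdot\mid0,i,w)$ and $\p_k(\cdot\mid1,j,w)$. With $c_w(i,j)=\int\ell_k(w,i,j,\cdot,\cdot)\dd\gamma_{wij}$,
\[
\E\sum_{i,j}\pi_W(i,j)c_W(i,j)\le\int\ell_k\dd\lambda+2B\tau_k .
\]

\textit{Step 3: remove cycles and glue.} View the support of $\pi_w$ as a bipartite graph. If it contains a cycle, alternately add and subtract mass around the cycle until an edge disappears, choosing the direction that does not increase the cost. Repeating gives a coupling $\pi_w^*$ with the same marginals and no greater cost, supported on a forest inside the original graph. With a fixed rule for choosing cycles, $\pi_w^*$ is measurable in $w$.

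Root each tree and draw a variable for the root from its marginal. Then draw each child given its parent, using the law $\gamma_{wij}$ on their edge. This produces a single array $\{M'(a,i)\}$ with $M'(a,i)\sim\p_k(\cdot\mid a,i,w)$, and with $\{M'(0,i),M'(1,j)\}\sim\gamma_{wij}$ on every edge of the forest.

\textit{Step 4: build the model.} Choose $f_W$ and $f_A$ to generate the law of $(W,A)$, and let $U_Z,U_M,U_Y$ be independent uniform variables. Given $w$, use $U_Z$ to draw cells $(I_0,I_1)\sim\pi_w^*$, and then to draw $Z_a$ from $\q(\cdot\mid a,w)$ restricted to $I_a$. Use $U_M$ to generate the array and the randomness for conversion. Define $f_M(w,a,z,U_M)$ as $M'(a,[z])$ converted to $\p(\cdot\mid a,z,w)$. Set $f_Y=\Q(U_Y\mid a,z,m,w)$.

This model is compatible with $\P$ and has some counterfactual law $\lambda^*\in\mathcal K(\P)$. Moreover,
\begin{align*}
\E\{\phi_0(D_0)+\phi_1(D_1)\}=\int\ell_\phi\dd\lambda^*
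&\le\E\sum_{i,j}\pi_W^*(i,j)c_W(i,j)+2B\tau_k+\eta_k\\
&\le\int\ell_\phi\dd\lambda+4B\tau_k+2\eta_k .
\end{align*}
Letting $k\to\infty$ proves sharpness. In the finite case, $\mathcal K(\P)$ is a compact polytope. Taking a minimizing $\lambda$ and the partition into single points gives $\tau_k=\eta_k=0$, and so attainment. \qed

\section{Proof of Theorem \ref{th:rate}}\label{ap:rate}
\subsection{Lower bound}
We use a mixture argument of the type developed by \citet{ingster2003}. The new ingredient is that every member of the mixture is compatible with the sharper null.

\medskip\noindent\textit{Bump functions.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 1 on $[0,1]$, and supported in $(-1/2,3/2)$. Choose smooth functions $\zeta_e:\mathbb R^{d_Z}\to[-1,1]$, for $e\in\{0,1\}^{d_W}$, with disjoint supports in $(0,1)^{d_Z}$. Choose them so that each takes the value $1$, and also the value $-1$, on a set of measure at least $\omega>0$. For $j\in\{0,\dots,N-1\}^{d_W}$ and $l\in\{0,\dots,N-1\}^{d_Z}$, put
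\[
\psi_{jl}(w,z)=\zeta_{\,j\bmod 2}(Nz-l)\prod_{i=1}^{d_W}\chi(Nw_i-j_i).
\]
These $N^d$ functions have disjoint supports, each of measure at most $CN^{-d}$. For every $w$ there is a $j$ such that, for each $l$, the function $\psi_{jl}(w,\cdot)$ takes each of the values $\pm1$ on a set of measure at least $\omega N^{-d_Z}$. For $|\xi_{jl}|\le2$, the function $\psi_\xi=\sum_{j,l}\xi_{jl}\psi_{jl}$ has $s$-H\"older norm at most $CN^s$.

\medskip\noindent\textit{A family of laws.} Fix a nonzero $h:\mathcal M\to[-1,1]$ with $\int h\dd\nu_M=0$. Fix a smooth, nonzero $\beta(z)\ge0$ of small H\"older norm that vanishes outside a set $\mathcal B$ of measure $\omega/2$. For a constant $t_1$ and a function $t_0(w,z)$, define $\P[t_0,t_1]$ as follows. The pair $(W,Z)$ is uniform, $A$ is an independent fair coin, and
\[
\p(m\mid a,z,w)=1+t_a h(m),\qquad \y(a,z,m,w)=\{1+a\beta(z)h(m)\}/2 .
\]
This law is in $\mathcal P_s$ when $t_0$ and $t_1$ have small enough H\"older norms. By (\ref{eq:nie}), in every compatible model,
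\begin{equation}\label{eq:fam}
\NIE=\tfrac12\Big(\int h^2\dd\nu_M\Big)\,\E[\beta(Z_1)\{t_1-t_0(W,Z_0)\}].
\end{equation}
We also have the following fact.
\begin{enumerate}
\item[($*$)] If $\mathcal R_w=\{z:t_0(w,z)=t_1\}$ has measure at least $\omega/2$ for every $w$, then $\P[t_0,t_1]$ is compatible with the sharper null.
\end{enumerate}
To see this, draw $Z_0$ uniformly from $\mathcal R_W$ when $Z_1\in\mathcal B$, and otherwise from the remaining mass. In the first case the two mediator laws agree. In the second case both points are inert. Lemma~\ref{lem:null} applies.

\medskip\noindent\textit{The two hypotheses.} Let $\P^1=\P[0,\delta]$ and $\P_\xi=\P[\delta\psi_\xi,\delta]$, where the $\xi_{jl}$ are independent random signs. By (C) and (\ref{eq:fam}), $\Psi(\P^1)=c_0\delta$ for a constant $c_0>0$. By ($*$) and (N), $\Psi(\P_\xi)=0$ for every $\xi$. All these laws share the law of $(W,A,Z)$ and the outcome regression.

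The likelihood ratio of $\P_\xi$ to $\P^1$ is $1+\sum_{j,l}\xi_{jl}g_{jl}(O)$, where
\[
g_{jl}(O)=\delta(1-A)h(M)\psi_{jl}(W,Z).
\]
The $g_{jl}$ have mean zero and disjoint supports, and $a_{jl}:=\E_{\P^1}g_{jl}^2\le C\delta^2N^{-d}$. Let $\xi'$ be an independent copy of $\xi$. The chi-square divergence between the mixture of the $\P_\xi^{\otimes n}$ and $(\P^1)^{\otimes n}$ satisfies
\begin{equation}\label{eq:chi}
1+\chi^2=\E_{\xi,\xi'}\Big(1+\sum_{j,l}\xi_{jl}\xi'_{jl}a_{jl}\Big)^n\le\prod_{j,l}\cosh(na_{jl})\le\exp(Cn^2\delta^4N^{-d}).
\end{equation}
Take $N=\lceil n^{2/(4s+d)}\rceil$ and $\delta=c_1N^{-s}$, with $c_1$ small. All the laws then lie in $\mathcal P_s$, and the total variation distance is at most $1/2$. For any estimator, the risk under $\P^1$ plus the average risk under $\P_\xi$ is at least $c_0\delta/2$. This proves the lower bound.

For the first conclusion after the theorem, take $\delta=n^{-1/2}$ with the same $N$. For the second, fix $\delta=\varepsilon$ and $n$, and let $N\to\infty$; all the mediator densities are within $\varepsilon$ of the constant 1. In both cases (\ref{eq:chi}) gives $\chi^2\to0$.

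\subsection{Upper bound}
The formulas defining $G_\theta$, $G_Y$ and $G_M$ make sense for every array of measurable functions with values in $[\kappa,L]$. Each is a finite composition of averages over $w$, $z$ or $m$, and of pointwise sums, products, ratios and square roots. The denominators and the arguments of the square roots are bounded away from zero.

The pointwise operations have bounded first and second derivatives, and averaging is a contraction in both $L^2$ and $L^\infty$. By the chain rule, uniformly over such arrays $u$ and $u'$,
\begin{equation}\label{eq:smooth}
\|G'_u e\|\le C\|e\|_2,\qquad\|G(u')-G(u)-G'_u(u'-u)\|\le C\|u'-u\|_\infty^2 .
\end{equation}
Taylor approximation on each cube gives $\|\Pi_Nf-f\|_\infty\le CN^{-s}\le Cr_n$. The pilot satisfies the standard bound
\[
\E\|\tilde f-f\|_\infty^2\le C(\log n/n)^{2s/(2s+d)}=o(r_n),
\]
which follows from Bernstein's inequality and a union bound over the cubes \citep[see][Chapter 5]{gine2016}.

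Condition on the pilot. Then $T^{(1)}$ and $T^{(2)}$ are independent, with common mean $\bar T=G(\tilde f)+G'_{\tilde f}(\Pi_Nf-\tilde f)$ and common covariance operator $\Sigma$. By (\ref{eq:smooth}),
\begin{equation}\label{eq:bias}
\|\bar T-G(f)\|\le C(r_n+\|\tilde f-f\|_\infty^2).
\end{equation}
For any array $e$, the inner product $\langle e,\hat f^{(i)}\rangle$ is the subsample mean of $(\Pi_Ne_{AMY})(W,Z)$. Its variance is at most $C\|e\|_2^2/n$. Hence $\Sigma$ has operator norm at most $C/n$, and its rank is at most $CN^d$. For $G_\theta$, this and (\ref{eq:bias}) give $\E|\hat\theta-\theta|\le Cr_n$.

For $G_Y$ and $G_M$, the statistic $V=\langle T^{(1)},T^{(2)}\rangle$ has conditional mean $\|\bar T\|^2$ and conditional variance
\[
2\langle\bar T,\Sigma\bar T\rangle+\operatorname{tr}(\Sigma^2)\le C(\|\bar T\|^2/n+N^d/n^2)\le Cr_n^2(\|\bar T\|+r_n)^2 .
\]
For $b>0$ we have $|\sqrt{V_+}-b|\le|V-b^2|/b$, and for $b\ge0$ we have $|\sqrt{V_+}-b|\le|V-b^2|^{1/2}$. Take $b=\|\bar T\|$, and use the first inequality if $b\ge r_n$ and the second otherwise. The conditional mean of $|\sqrt{V_+}-\|\bar T\||$ is then at most $Cr_n$.

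Both $\sigma_Y^2$ and $\sigma_M^2$ are at most $4|\mathcal M|$, so truncation does not increase the error. With (\ref{eq:bias}), this gives $\E|\hat\sigma-\sigma|\le Cr_n$ for each. Finally, (\ref{eq:star}) is Lipschitz in $(\theta,\sigma_Y,\sigma_M)$ when the last two are bounded. \qed

\section{Proof of Theorem \ref{th:bounds}}
\subsection{Upper bound}
Let $\P,\P'\in\mathcal P_s$ and $\epsilon=\|f-f'\|_1$. Because the densities lie in $[\kappa,L]$, the densities of $W$ and the functions $\q$, $\p$ and $\y$ of the two laws differ in $L^1$ by at most $C\epsilon$.

Take $\lambda\in\mathcal K(\P)$. Given $W$, convert each $Z_a$ to a draw $Z_a'$ from $\q'(\cdot\mid a,W)$, as in Section~\ref{ap:id}. Then convert each $M_a$ from $\p(\cdot\mid a,Z_a,W)$ to $\p'(\cdot\mid a,Z_a',W)$. Some variable changes with probability at most $C\epsilon$. Reweighting the law of $W$ now gives an element of $\mathcal K(\P')$.

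For binary $Y$ we have $\int_0^1|\Q-\Q'|\dd u=|\y-\y'|$. So when no variable changes, the two costs differ by at most $C\sum_a\max_m|\y-\y'|(a,Z_a,m,W)$. It follows, by symmetry, that
\[
|\Delta_\phi(\P)-\Delta_\phi(\P')|\le C\|f-f'\|_1 .
\]
The projection estimator $\hat f$ with resolution $\lceil n^{1/(2s+d)}\rceil$ satisfies $\E\|\hat f-f\|_1\le Cn^{-s/(2s+d)}$. From a countable $L^1$-dense subset of $\mathcal P_s$, choose $\hat\P$ whose distance to $\hat f$ is within $1/n$ of the infimum. Then $\Delta_\phi(\hat\P)$ attains the stated rate.

\subsection{Lower bound}
We use the family of Section~\ref{ap:rate} with moment-matching priors, a technique we take from \citet{lepski1999}. It suffices to treat $\Delta$ and the lower bound on the NIE, since replacing $Y$ by $1-Y$ exchanges the two NIE bounds.

\medskip\noindent\textit{Priors.} Let $J=\lceil\log n\rceil$ and $\rho=\cosh(1/J)$, so that $1+1/(2J^2)\le\rho<2$. Let $\alpha_i$ be the Lagrange weights that extrapolate polynomials of degree at most $J$ from the nodes $x_i=\cos(i\pi/J)$, $0\le i\le J$, to the point $\rho$. They sum to one and have signs $(-1)^i$. The Chebyshev polynomial of degree $J$ equals $(-1)^i$ at $x_i$ and $\cosh1$ at $\rho$. Hence $\sum_i|\alpha_i|=\cosh1$.

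Put $\Lambda=(1+\cosh1)/2<4/3$. Let $\varpi_1$ give mass $\alpha_i^+/\Lambda$ to each $x_i$. Let $\varpi_0$ give mass $\alpha_i^-/\Lambda$ to each $x_i$ and mass $1/\Lambda$ to $\rho$. These are probability measures with equal moments up to order $J$. The measure $\varpi_1$ is supported on $[-1,1]$, while $\varpi_0\{\rho\}>3/4$.

\medskip\noindent\textit{Separation.} Take $N=\lceil n^{1/(2s+d)}\rceil$ and $\delta=c_1N^{-s}$. Consider $\P[\delta\psi_\xi,\delta\rho]$, with the $\xi_{jl}$ drawn independently from one of the priors. For small $c_1$, these laws lie in $\mathcal P_s$.

Under $\varpi_1$ we have $\psi_\xi\le1$. By (\ref{eq:fam}), $\NIE\ge c\delta/J^2$ in every compatible model, and so $\Gamma\ge c\delta/J^2$.

Under $\varpi_0$, Hoeffding's inequality shows that, with probability at least $1-N^{d_W}\exp(-N^{d_Z}/8)\to1$, for every $j$ at least half of the $\xi_{jl}$ equal $\rho$. On this event ($*$) applies, and so $\Gamma\le0$.

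\medskip\noindent\textit{Indistinguishability.} Take expectations under $\P[0,\delta\rho]$, and write $b$ for the index $(j,l)$. Because the $g_b$ have disjoint supports, the likelihood ratio of the mixture under $\varpi_r$ is $\prod_b\mathcal L_b^r$, where
\[
\mathcal L^r_b=\int\prod_{i=1}^n\{1+\xi g_b(O_i)\}\dd\varpi_r(\xi)=\sum_{k=0}^n\Big(\int\xi^k\dd\varpi_r\Big)\sum_{|I|=k}\prod_{i\in I}g_b(O_i).
\]
Given all the $(W_i,A_i,Z_i)$, factors with different $b$ depend on disjoint sets of observations. They are independent and nonnegative, with mean one. Telescoping therefore bounds the $L^1$ distance between the mixtures by $\sum_b\E|\mathcal L_b^0-\mathcal L_b^1|$.

The products $\prod_{i\in I}g_b(O_i)$ are orthogonal for different sets $I$. Also $n\rho^2\E g_b^2\le Cn\delta^2N^{-d}\le1$ for small $c_1$. Since the moments agree up to order $J$,
\[
\E(\mathcal L_b^0-\mathcal L_b^1)^2\le4\sum_{k>J}\frac{(n\rho^2\E g_b^2)^k}{k!}\le\frac4{J!}.
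\]
The $L^1$ distance is thus at most $2N^d/\sqrt{J!}$. This tends to zero, because $N^d\le Cn$ and $J!$ grows faster than any power of $n$.

For any estimator, the test that rejects when $\hat\Gamma>c\delta/(2J^2)$ must then have error probabilities summing to at least $1-o(1)$. The maximum risk is therefore at least a constant times $\delta/J^2$, as claimed. \qed

\end{document}
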